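# The Parameterized Complexity of Multiple Sequence Alignment: Sum-of-Pairs Scores and Counter Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the parameterized complexity of multiple sequence alignment under the sum-of-pairs score, with the number $k$ of sequences as parameter. The classical dynamic program takes time $N^{O(k)}$ on inputs of length $N$, and it has been open whether the exponent has to grow with $k$, even for unit costs. We show that the problem is XNLP-complete, and hence W[$t$]-hard for all $t$. This holds for binary sequences, for every fixed metric, for the usual similarity scores, and with linear or affine gap costs. We also show that an algorithm running in time $f(k)N^{o(k)}$ would give one for Clique, and that the problem stays hard when an additive error of $N^{1-\varepsilon}$ is allowed. The proof stores counters in the offsets between words, an idea used by Bodlaender and Mallem for Shuffle Product.

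## 1 Introduction

This paper is about the parameterized complexity of multiple sequence alignment. We are given $k$ words, and we insert spaces in them so that they can be written below each other with similar letters in each column. Such alignments are a basic tool for comparing DNA and protein sequences. Their standard measure of quality is the *sum-of-pairs* (SP) score, which adds up the costs of the alignments induced on all pairs of words [9].

An optimal alignment is a shortest path in a $k$-dimensional grid, so the problem is in XP. It is NP-hard for every metric when $k$ is unbounded [11]. This does not exclude an algorithm whose running time is exponential in $k$ only, which would suit inputs made of a few long sequences. Whether the dynamic program can be substantially improved, already for unit costs, is among the challenges in the survey of Bulteau et al. [8]. To the best of our knowledge, not even W[1]-hardness was known for any metric.

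We answer the question by proving completeness for the class XNLP of Elberfeld et al. [10] and Bodlaender et al. [4]. Hardness for this class implies W[$t$]-hardness for every $t$. Under a conjecture of Pilipczuk and Wrochna [17], it also rules out XP algorithms that work in space $f(k)N^{O(1)}$. So there is a barrier both for the running time and for the memory use of the dynamic program.

We start from the recent proof by Bodlaender and Mallem [5] that Binary Shuffle Product is XNLP-complete, which in turn adapts a reduction by van Bevern et al. [19]. They cut the words into blocks and observe that the offset, in blocks, between a source word and the target word can only grow. The offset thus acts as a counter, and special blocks at suitably shifted positions test its value.

An alignment has no target word. Every pair of words pays for changes in its own offset, and can only test this offset. We deal with this by giving the words increasing lengths and storing one counter between each two *consecutive* words. Then all ways of increasing the counters cost the same, up to gap openings, but a pair of words only sees a sum of consecutive counters. In Section 3, we show that counter machines with such checks are still XNLP-complete. In Section 4, we simulate them by alignments of binary words.

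| Problem | Section | Parameter | Result |
|---|---|---|---|
| Interval Sum Acceptance | 3 | number of counters | XNLP-complete |
| (Binary) SP Alignment | 4.1 | number of words | XNLP-complete |
| SP Alignment with additive error $N^{1-\varepsilon}$ | 4.2 | number of words | not FPT unless XNLP $\subseteq$ FPT |
| Aligning all pairs optimally at once (linear gap costs) | 4.2 | number of words | not FPT unless XNLP $\subseteq$ FPT |

*Table 1. Overview of the results. The last three hold for every fixed proper scoring scheme (Section 2.1), and in particular for every metric.*

Table 1 lists the results and Figure 1 shows the reductions. Earlier work on alignments is discussed at the start of Section 4.

## 2 Preliminaries

### 2.1 Definitions

We write $[a,b]$ for the set of integers from $a$ to $b$, and $|s|$ for the length of a word $s$. For a statement $P$, the value $\mathbf 1[P]$ is $1$ if $P$ holds and $0$ otherwise.

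**Alignments.** Let $\Sigma$ be a finite alphabet of *letters*, and let $-$ be an extra symbol, the *space*. An *alignment* of words $s_1,\dots,s_k$ is a matrix over $\Sigma\cup\{-\}$ with $k$ rows, such that row $a$ spells $s_a$ when its spaces are ignored and every column contains a letter. The alignment *induced* on two rows is obtained by keeping these rows and deleting the columns with two spaces. A *gap* is a maximal run of spaces in one row of an induced alignment.

A *scoring scheme* consists of a symmetric function $c:(\Sigma\cup\{-\})^2\to\mathbb Z$ with $c(-,-)=0$, and an integer $g\ge 0$. The cost of an induced alignment is the sum of $c$ over its columns, plus $g$ times its number of gaps. The *SP cost* of an alignment is the sum of these costs over all pairs of rows. Gap costs are called *linear* if $g=0$ and *affine* otherwise (see [1]). The scheme is fixed and is not part of the input.

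> **SP Alignment**
> **Given:** words $s_1,\dots,s_k$ over $\Sigma$ of total length $N$, and an integer $B$.
> **Parameter:** number of words $k$.
> **Question:** do the words have an alignment of SP cost at most $B$?

Some condition on the scheme is needed, as the problem is trivial for $c=0$ and $g=0$. We call a scheme *proper* if there are two letters, which we name $0$ and $1$, such that

$$c(y,y)+c(z,z)<2c(y,z)\qquad\text{for all distinct } y,z\in\{0,1,-\}. \tag{1}$$

If $|\Sigma|\ge2$, this holds whenever $c$ is zero on equal symbols and positive on distinct ones. So it holds for all metrics, including *unit costs*, where $c(y,z)=\mathbf 1[y\ne z]$. It also holds when $-c$ is a similarity score in which matches score positively and higher than mismatches, and spaces are not rewarded.

**XNLP.** A parameterized problem is in XNLP if a nondeterministic algorithm solves it in time $f(k)N^{O(1)}$ and space $f(k)\log N$, where $N$ is the input size and $f$ is computable. Hardness refers to parameterized logspace reductions [4]. Our hardness reductions use logarithmic space and increase the parameter linearly.

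A *nondeterministic nondecreasing checking counter machine* (NNCCM) has $k$ counters with values in $[0,n]$, all starting at $0$, and a list of $r$ checks which it performs in order. Before each check, it may increase any of its counters by any amounts within this range. A check is a tuple $(i_1,n_1,i_2,n_2)$. It fails if counter $i_1$ has value $n_1$ and counter $i_2$ has value $n_2$. A run is *accepting* if no check fails. Integers in the description of a machine are always written in unary, and we exclude trivial instances by assuming $k,n,r\ge1$.

> **NNCCM Acceptance**
> **Given:** integers $k,n$ and a list of $r$ checks.
> **Parameter:** number of counters $k$.
> **Question:** does the machine have an accepting run?

**Theorem 1 (Bodlaender, Groenland, Nederlof, Swennenhuis [4]).** *NNCCM Acceptance is XNLP-complete.*

```
   NNCCM      -->    register     -->  Interval Sum   -->      SP
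 Acceptance          program            Acceptance          Alignment
 k counters       k+1 registers       2k+2 counters        2k+3 words
```
*Figure 1. The chain of reductions. The first two are in Section 3 and the last is in Section 4.1.*

### 2.2 Costs and Gains

Fix a proper scheme. We use the standard translation from costs to similarities [18]. The *gain* of two symbols is
$$w(y,z)=c(y,-)+c(z,-)-c(y,z).$$
It is zero if one of the symbols is a space. The gain of two rows is the sum of $w$ over their columns, and the gain of an alignment is the sum over all pairs of rows. Let $C$ be the sum of $c(y,-)$ over all letters $y$ of all words, multiplied by the number of words minus one. Then every alignment satisfies

$$\text{SP cost}=C-\text{gain}+g\cdot(\text{total number of gaps}). \tag{2}$$

Put $\alpha=w(0,0)$, $\beta=w(0,1)$ and $\gamma=w(1,1)$. Condition (1) says that $\alpha>0$, $\gamma>0$ and $\alpha+\gamma>2\beta$. By symmetry we assume $\alpha\le\gamma$, and so $\beta<\gamma$. Define
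$$\varphi(0)=\alpha,\qquad \varphi(1)=\max(\beta,0),\qquad \psi(1)=\max(\beta-\alpha,0),\qquad \varphi(-)=\psi(-)=\psi(0)=0,$$
and extend $\varphi$ and $\psi$ additively to words. Let $\eta=\gamma-\varphi(1)-\psi(1)$. This number is one of $\gamma$, $\gamma-\beta$ and $\alpha+\gamma-2\beta$, so it is a positive integer.

Let $\mu$ be the letter $0$ if $\beta>\alpha$, and the space otherwise. Let $\nu$ be the letter $0$ if $\beta>0$, and the space otherwise. A column is *good* if, read from the first row to the last, it has the form $(-)^*0^+$ or $\mu^*1^+\nu^*$.

**Lemma 1.** *For all $y,z\in\{0,1,-\}$,*
$$w(y,z)\le\varphi(y)+\psi(z)+\eta\cdot\mathbf 1[y=z=1]-\mathbf 1[(y,z)=(0,-)].$$
*If $y$ stands above $z$ in a good column, then $(y,z)\neq(0,-)$ and equality holds.*

*Proof.* Equality holds by definition for $(-,-)$, $(-,0)$, $(0,0)$ and $(1,1)$. For $(0,-)$, the inequality reads $0\le\alpha-1$.

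For $(0,1)$ and $(-,1)$, it reads $\beta-\alpha\le\psi(1)$ and $0\le\psi(1)$. Both are true, and the one for $(\mu,1)$ is an equality. For $(1,0)$ and $(1,-)$, it reads $\beta\le\varphi(1)$ and $0\le\varphi(1)$. Both are true, and the one for $(1,\nu)$ is an equality.

Finally, $\mu=0$ implies $\nu=0$. So the only pairs that occur in good columns are $(\mu,1)$, $(1,\nu)$ and the four pairs listed first. ∎

The reader may keep unit costs in mind. There $\alpha=\gamma=2$, $\beta=\eta=1$, $\mu=-$ and $\nu=0$.

## 3 Counter Machines with Interval Sums

We consider machines with counters $x_1,\dots,x_k$ that behave as in an NNCCM, but with another kind of check. An *interval check* is a triple $(i,j,A)$ with $0\le i<j\le k$ and $\emptyset\ne A\subseteq[0,kn]$. It fails unless $x_{i+1}+\dots+x_j\in A$. We say that it *reads* the counters $x_{i+1},\dots,x_j$.

> **Interval Sum Acceptance**
> **Given:** integers $k,n$ and a list of $r$ interval checks.
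> **Parameter:** number of counters $k$.
> **Question:** does the machine have an accepting run?

**Theorem 2.** *Interval Sum Acceptance is XNLP-complete.*

For membership, we guess a run while storing only the counters and the number of the current check.

For hardness, we go through a more convenient model. A *register program* has $m$ registers $v_1,\dots,v_m$ with values in $[0,n]$, where $n\geq 1$. Their initial values are chosen nondeterministically. The program is a list of instructions of two kinds.

- $\mathrm{guess}(i)$ gives $v_i$ an arbitrary value in $[0,n]$.
- $\mathrm{test}(i,j,X)$, with $i<j$ and $\emptyset\neq X\subseteq[0,n]^2$, fails unless $(v_i,v_j)\in X$.

A run is accepting if no test fails. We simulate a register program with $2m$ counters.

> **Intuition.** Each register is held by two neighbouring counters. If their sum is checked to be the same at two moments, then neither has moved in between. Allowing a larger sum frees the register. Complementary counters of this kind also appear in the proof of Theorem 1 in [4]. Here they have a second use: a register that lies entirely inside an interval contributes a known constant to its sum. An interval from the middle of one register to the middle of another thus reveals the difference of their contents. We encode values in the manner of Sidon sets, so that this difference determines both of them.

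**Codes.** For $i\in[1,m]$ and $v\in[0,n]$, let
$$\operatorname{code}_i(v)=v+(2n+1)\,iv,\qquad H=\operatorname{code}_m(n).$$
All codes lie in $[0,H]$. For $i\ne j$, the number
$$\operatorname{code}_j(v')-\operatorname{code}_i(v)=(v'-v)+(2n+1)(jv'-iv)$$
determines the pair $(v,v')$. Indeed, its residue modulo $2n+1$ determines $v'-v\in[-n,n]$. This gives $jv'-iv$, and the two linear forms are independent.

**The construction.** A register is in *epoch* $e$ when it has been the subject of exactly $e$ guess instructions. Let $e_i$ denote the current epoch of $v_i$. The counters take values in $[0,(E+1)H]$, where $E$ is the number of instructions. Their intended values are

$$x_{2i-1}=e_iH+\operatorname{code}_i(v_i),\qquad x_{2i}=(e_i+1)H-\operatorname{code}_i(v_i). \tag{3}$$

Let $\mathrm{Sum}(i,e)$ be the check $x_{2i-1}+x_{2i}\in\{(2e+1)H\}$. Let $\mathrm{Code}(i,e)$ be the check $x_{2i-1}\in\{eH+\operatorname{code}_i(v):v\in[0,n]\}$. The list of checks is built as follows.

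- At the start, for each $i$, we put $\mathrm{Sum}(i,0)$ and then $\mathrm{Code}(i,0)$.
- For an instruction $\mathrm{guess}(i)$ that ends epoch $e$ of $v_i$, we put $\mathrm{Sum}(i,e)$, $\mathrm{Sum}(i,e+1)$ and $\mathrm{Code}(i,e+1)$, in this order.
- For an instruction $\mathrm{test}(i,j,X)$, we let $\kappa=\big(e_i+1+e_j+\sum_{i<h<j}(2e_h+1)\big)H$ and put the check
$$x_{2i}+\dots+x_{2j-1}\in\{\kappa+\operatorname{code}_j(v')-\operatorname{code}_i(v):(v,v')\in X\}.$$
- At the end, for each $i$, we put $\mathrm{Sum}(i,e)$, where $e$ is the last epoch of $v_i$.

If (3) holds for all registers, then $x_{2i}+\dots+x_{2j-1}=\kappa+\operatorname{code}_j(v_j)-\operatorname{code}_i(v_i)$. In that case, the check for $\mathrm{test}(i,j,X)$ succeeds exactly when $(v_i,v_j)\in X$.

**Lemma 2.** *If the register program has an accepting run, then so has the machine.*

*Proof.* We set the counters according to (3) before the first check. For each instruction $\mathrm{guess}(i)$, we update $x_{2i-1}$ and $x_{2i}$ according to (3) between its two Sum checks. During epoch $e$, both counters lie in $[eH,(e+1)H]$, so no update decreases them. All Sum and Code checks succeed by (3). The other checks succeed because the tests do. ∎

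**Lemma 3.** *If the machine has an accepting run, then so has the register program.*

*Proof.* For every epoch $e$ of $v_i$, the check $\mathrm{Sum}(i,e)$ occurs twice. Counters never decrease, so $x_{2i-1}$ and $x_{2i}$ are constant from the first occurrence to the second. The check $\mathrm{Code}(i,e)$ lies in between. Hence there is a value of $v_i$ for which (3) holds during this whole stretch, and we give $v_i$ this value in epoch $e$.

The check for a test lies within the stretch of the current epoch of every register. So (3) holds for all registers at this check, and the test succeeds. ∎

It remains to turn an NNCCM with $k$ counters into a register program. We use $k+1$ registers. For each check $(i_1,n_1,i_2,n_2)$ in order, we first write, for every $i\in[1,k]$, the four instructions
$$\mathrm{guess}(k+1),\qquad \text{test that } v_i=v_{k+1},\qquad \mathrm{guess}(i),\qquad\text{test that } v_i\ge v_{k+1}.$$
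We then write a test that fails exactly when $v_{i_1}=n_1$ and $v_{i_2}=n_2$. If $i_1=i_2$, this test takes $v_{k+1}$ as a dummy second register.

The four instructions replace $v_i$ by any value that is at least as large. So $v_1,\dots,v_k$ can take precisely the same sequences of values at the checks as the counters of the NNCCM.

All numbers in both transformations are polynomially bounded and are computable in logarithmic space. With Lemmas 2 and 3, this proves Theorem 2.

## 4 Sum-of-Pairs Alignment and its Consequences

Wang and Jiang [20] proved that SP Alignment is NP-complete for one particular scheme. Their reduction adds two words to an instance of Shortest Common Supersequence, so it also transfers parameterized hardness. However, their scheme charges for aligning a letter with itself, and is thus not a metric. Bonizzoni and Della Vedova [6] obtained NP-hardness for a metric, Just [14] for a large class of schemes, and Elias [11] for all metrics over a binary alphabet.

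With the number of words as parameter, hardness is known for several other objectives. Longest Common Subsequence is W[$t$]-hard for all $t$ [3] and XNLP-complete [10]. Both this problem and Shortest Common Supersequence are W[1]-hard over fixed alphabets [16]. The median and center problems under edit distance are W[1]-hard [15], and have fine-grained lower bounds [13]. These objectives compare each word with one common word.

Closer to our setting, Bulteau, Froese and Niedermeier [7] proved W[1]-hardness for aligning binary words by circular shifts, under a large family of column costs. There, each word is shifted once and no spaces are inserted.

### 4.1 XNLP-completeness of SP Alignment

Our main result is the following.

**Theorem 3.** *For every proper scoring scheme, SP Alignment is XNLP-complete, even if the words use only two letters.*

For membership, we guess the at most $N$ columns from left to right. We store the position in each word and the cost so far. To count gaps, we also store for each pair of rows which of the two, if any, has a space in the last column of their induced alignment. This takes $O(k\log N+k^2)$ bits.

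For hardness, we reduce from Interval Sum Acceptance. Consider a machine with $k$ counters, maximum value $n$ and $r$ checks.

**The construction.** The construction depends on an integer $R\ge1$, which we choose at the end. Set
$$D=kn,\qquad S=4D+1,\qquad L=rS+D,\qquad F=(\eta+k+2)LR,\qquad G=4F.$$

We build $k+1$ words $s_0,\dots,s_k$. The word $s_h$ consists of $rS+hn$ *blocks* of length $G+hR$, numbered from $0$. An *unmarked* block contains only zeros. A *marked* block starts with $R$ ones, and its other letters are zeros.

Let the $\rho$th check be $(i,j,A)$, and put $t_\rho=(\rho-1)S+2D$. This check marks

- block $t_\rho$ of $s_i$;
- the blocks $t_\rho+\sigma$ of $s_j$, for $\sigma\in A$;
- all blocks of $s_h$ with a number in $[t_\rho-D,\ t_\rho+D+hn]$, for $i<h<j$.

No other blocks are marked. The blocks marked by check $\rho$ have their numbers in the *zone*
$$Z_\rho=[(\rho-1)S+D,\ \rho S-1].$$
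Numbers in different zones differ by more than $D$. We say that the ones in these blocks *belong to* check $\rho$, and we let $o(h,\rho)$ be their number in $s_h$.

For $0\le a<b\le k$, define
$$\Gamma_{ab}=\varphi(s_a)+\psi(s_b)+\eta\sum_{\rho=1}^r\min\big(o(a,\rho),o(b,\rho)\big),\qquad\qquad \Gamma=\sum_{a<b}\Gamma_{ab}.$$

> **Intuition.** Counter $x_h$ is the number of blocks by which $s_h$ is ahead of $s_{h-1}$. As $s_h$ has $n$ more blocks, the spaces needed to raise this counter from $0$ to $n$ have to be paid in any case. Lowering it takes about $G$ additional spaces, which is more than all the ones together can make up for.
>
> The marked block of $s_i$ can meet a marked block of $s_j$ exactly when $x_{i+1}+\dots+x_j\in A$. The words in between are marked on long nested ranges, so that they never stand in the way of this meeting. The small differences in block length leave room to arrange the ones in good columns. Finally, the $R$ ones of a marked block act as $R$ copies of the check. As in [5], there are more copies than possible defects, so one copy is intact.

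```
            full step            skip step of type 2
   s0     -  0 0 0 - -              - - - - - -
   s1     1  0 0 0 - -              - - - - - -
   s2     1  0 0 0 0 -              0 0 0 0 0 -
   s3     0  0 0 0 0 0              0 0 0 0 0 0
```
*Figure 2. The two kinds of steps in the proof of Lemma 4, for unit costs, $k=3$, $R=1$ and the toy value $G=3$. In the full step, the blocks of $s_1$ and $s_2$ are marked. The skip step increases $x_2$ by one.*

**Lemma 4.** *If the machine has an accepting run, then there is an alignment in which rows $a$ and $b$ have gain $\Gamma_{ab}$ for all $a<b$, and which has at most $k(k+1)L$ gaps in total.*

*Proof.* Let $x_h(\rho)$ be the value of $x_h$ at check $\rho$. Put $x_h(0)=0$ and $x_h(r+1)=n$.

We build the alignment in steps, see Figure 2. A *full step* uses the next block of every word. A *skip step of type $h$* uses the next block of each of $s_h,\dots,s_k$. Round $\rho\in[1,r+1]$ starts with $x_h(\rho)-x_h(\rho-1)$ skip steps of type $h$, for each $h\in[1,k]$. If $\rho\le r$, it continues with $S$ full steps. There are $L$ steps in total, and they use exactly the $rS+hn$ blocks of each word $s_h$.

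We first locate the marked blocks. A skip step of round $\rho$ uses blocks with numbers in $[(\rho-1)S,\ (\rho-1)S+D-1]$. These lie in no zone, so they are unmarked.

Now fix $\rho\le r$, with check $(i,j,A)$. Let $\delta_h=x_1(\rho)+\dots+x_h(\rho)$, so that $\delta_0=0$. Number the full steps of this round by $t\in[(\rho-1)S,\ \rho S-1]$. Step $t$ uses block $t+\delta_h$ of $s_h$. Since $0\le\delta_h\le D$, these steps use all blocks in $Z_\rho$ and none in any other zone.

Let $T_h$ be the set of these steps in which the block of $s_h$ is marked. It is empty for $h\notin[i,j]$. The other sets are
$$T_i=\{t_\rho-\delta_i\},\qquad T_j=\{t_\rho+\sigma-\delta_j:\sigma\in A\},\qquad T_h=[t_\rho-D-\delta_h,\ t_\rho+D+hn-\delta_h]\quad(i<h<j).$$
The check succeeds, so $\delta_j-\delta_i\in A$. Also, both $\delta_h$ and $hn-\delta_h$ are non-negative and non-decreasing in $h$. Therefore

$$T_i\subseteq T_j\subseteq[t_\rho-D,\ t_\rho+D]\subseteq T_{i+1}\subseteq\dots\subseteq T_{j-1}, \tag{4}$$

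where the last part of the chain is absent if $j=i+1$. It follows that, in each step, the rows with a marked block are consecutive.

We now write down the columns of a step. If some block is marked, we begin with $R$ equal columns. They have $1$ in the marked rows, $\mu$ in the earlier rows and $\nu$ in the later rows. These columns use all ones of the step, and either $0$ or $R$ letters of each block. In every step, we then write the remaining zeros flush left and fill up with spaces.

The number of remaining zeros is non-decreasing in the row index. Indeed, in a full step, row $h$ has $G+(h-1)R$ or $G+hR$ of them. In a skip step, the first rows have none and every later row $h$ has $G+hR$. Hence all columns are good.

Consider rows $a<b$. By (4), the number of columns of round $\rho$ with a one in both rows is
$$R\,|T_a\cap T_b|=\min\big(o(a,\rho),o(b,\rho)\big).$$
By Lemma 1, the gain of the two rows is $\Gamma_{ab}$. Each step creates at most two gaps for this pair: one in the $R$ equal columns and one in the rest. There are $L$ steps and $k(k+1)/2$ pairs, which gives the bound on the number of gaps. ∎

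For the converse, we first look at two rows in isolation. Every word has at most $L$ blocks, and $kLR\le F$. So we have

$$0\le|s_h|-(rS+hn)G\le F, \tag{5}$$

and

$$qG<p\le qG+F\quad\text{if the $p$th letter of $s_h$ is a one in block $q$.} \tag{6}$$

For a row that spells $s_h$, let $p_h(\pi)$ be the number of letters in its first $\pi$ columns. For two rows that spell $s_a$ and $s_b$ with $a<b$, we define the *offset* $\Delta_{ab}(\pi)=p_b(\pi)-p_a(\pi)$. Their *loss* $\lambda_{ab}$ is $\Gamma_{ab}$ minus their gain.

**Lemma 5.** *Let $a<b$, and consider any two rows of equal length that spell $s_a$ and $s_b$. Then $\lambda_{ab}\ge0$. If $\lambda_{ab}<R$, then the following hold.*

1. *For all $\pi\le\pi'$, we have $\Delta_{ab}(\pi')\ge\Delta_{ab}(\pi)-F$ and $-F\le\Delta_{ab}(\pi)\le(b-a)nG+2F$.*
2. *If column $\pi$ contains a one from block $q$ of $s_a$ and a one from block $q'$ of $s_b$, then $|\Delta_{ab}(\pi)-(q'-q)G|\le F$ and $0\le q'-q\le(b-a)n$.*
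3. *For every $\rho$, at least $\min(o(a,\rho),o(b,\rho))-\lambda_{ab}$ columns contain two ones that belong to check $\rho$.*

*Proof.* There is nothing to prove if $\lambda_{ab}\ge R$, so assume $\lambda_{ab}<R$. Let $M$ be the number of columns $(1,1)$, and let $U$ be the number of columns $(0,-)$. Summing the inequality of Lemma 1 over all columns gives

$$\lambda_{ab}\ \ge\ U+\eta\Big(\sum_\rho\min\big(o(a,\rho),o(b,\rho)\big)-M\Big). \tag{7}$$

The word $s_a$ has at most $LR$ ones. So $M\le LR$, and (7) gives $U<R+\eta LR$. The offset decreases only in columns $(0,-)$ and $(1,-)$, and then by one. There are at most $U+LR\le(\eta+2)LR\le F$ such columns. This proves the first inequality of item 1. The other two follow, because the offset starts at $0$ and, by (5), ends at a value of at most $(b-a)nG+F$.

The first claim of item 2 follows from (6). Together with item 1, it gives
$$-2F\le(q'-q)G\le(b-a)nG+3F.$$
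Since $G=4F$ and $q'-q$ is an integer, the second claim follows.

By item 2, two ones in the same column come from blocks whose numbers differ by at most $D$. So they belong to the same check. Let $M_\rho$ count the columns with two ones of check $\rho$. Then $M=\sum_\rho M_\rho$, and each difference $\min(o(a,\rho),o(b,\rho))-M_\rho$ is non-negative. By (7) and $\eta\ge1$, the sum of these differences is at most $\lambda_{ab}$. This proves both item 3 and $\lambda_{ab}\ge0$. ∎

**Lemma 6.** *If $s_0,\dots,s_k$ have an alignment of gain more than $\Gamma-R$, then the machine has an accepting run.*

*Proof.* The losses of all pairs of rows sum to less than $R$. They are non-negative by Lemma 5. So each is less than $R$, and items 1–3 apply to every pair.

We first find an intact column for each check. Let check $\rho$ be $(i,j,A)$, and consider the $R$ columns that contain the ones of block $t_\rho$ of $s_i$. We have $o(i,\rho)=R$, and $o(h,\rho)\ge R$ for all $h\in[i+1,j]$. By item 3, at most $\lambda_{ih}$ of these columns lack a one of check $\rho$ in row $h$. Since $\sum_{h=i+1}^{j}\lambda_{ih}<R$, one of the columns has a one of check $\rho$ in all rows $i,\dots,j$. Call this column $\pi_\rho$.

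Next we show that $\pi_1<\dots<\pi_r$. We apply (6) to row $i$ and, if $i>0$, item 1 to rows $0$ and $i$. This gives
$$(t_\rho-D)G-2F<p_0(\pi_\rho)\le t_\rho G+2F.$$
As $t_{\rho+1}-D\ge t_\rho+1$ and $G=4F$, we get $p_0(\pi_\rho)<p_0(\pi_{\rho+1})$. Hence $\pi_\rho<\pi_{\rho+1}$.

We now define the run. For $h\in[i,j]$, let $q_h$ be the number of the block of $s_h$ that supplies the one in column $\pi_\rho$. For $h\in[i+1,j]$, we set
$$x_h(\rho)=q_h-q_{h-1}.$$
This value lies in $[0,n]$ by item 2. A counter that is not read by check $\rho$ keeps its previous value, which is initially $0$.

Suppose that checks $\rho<\rho'$ both read $x_h$. Items 1 and 2, applied to rows $h-1$ and $h$, give
$$x_h(\rho')G\ \ge\ \Delta_{h-1,h}(\pi_{\rho'})-F\ \ge\ \Delta_{h-1,h}(\pi_\rho)-2F\ \ge\ x_h(\rho)G-3F.$$
As $G=4F$, we get $x_h(\rho')\ge x_h(\rho)$. So no counter ever decreases.

Finally, $x_{i+1}(\rho)+\dots+x_j(\rho)=q_j-q_i=q_j-t_\rho$. This number lies in $A$, because block $q_j$ of $s_j$ is marked by check $\rho$. So every check succeeds. ∎

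To finish, we choose
$$R=g\,k(k+1)L+1,\qquad B=C-\Gamma+R-1.$$
This is not circular, as $L$ does not depend on $R$. If the machine has an accepting run, then Lemma 4 and (2) give an alignment of SP cost at most $B$. Conversely, by (2), an alignment of SP cost at most $B$ has gain at least $C-B>\Gamma-R$. Lemma 6 then gives an accepting run.

All numbers involved are polynomially bounded. Each letter is found by arithmetic on such numbers and a look at one check. So the words and $B$ can be computed in logarithmic space. There are $k+1$ words, and Theorem 3 follows from Theorem 2.

### 4.2 Consequences

Throughout this subsection, the scheme is proper, the words are binary and $f$ is any computable function. Recall that XNLP $\subseteq$ FPT would imply FPT $=$ W[$t$] for all $t$.

We begin with the running time. Our reductions have polynomial size and keep the parameter linear. So lower bounds on the exponent carry over up to a constant factor.

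**Corollary 1.** *SP Alignment is not fixed-parameter tractable unless XNLP $\subseteq$ FPT. If it can be solved in time $f(k)N^{o(k)}$, then Clique and NNCCM Acceptance can also be solved within a time bound of this form.*

*Proof.* The first claim follows from Theorem 3. An NNCCM with $k$ counters leads to $2k+3$ words of polynomial length.

For Clique, take a graph on the vertex set $[0,n]$ with at least one edge, and let $X$ be its set of ordered pairs of adjacent vertices. For $k\ge2$, consider the program with $k$ registers that performs $\mathrm{test}(i,j,X)$ for all $i<j$. It has an accepting run exactly when the graph has a clique of size $k$. It leads to $2k+1$ words of polynomial length. ∎

The freedom in the choice of $R$ shows that the hardness survives a large additive error.

**Corollary 2.** *Let $0<\varepsilon<1$. Unless XNLP $\subseteq$ FPT, no algorithm running in time $f(k)N^{O(1)}$ always finds an alignment whose SP cost exceeds the optimum by at most $N^{1-\varepsilon}$.*

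*Proof.* In the construction, $N\le(k+1)L(G+kR)=PR$, where $P>1$ is polynomially bounded and does not depend on $R$. Take
$$R=\max\big(2gk(k+1)L,\ (2P)^{\lceil1/\varepsilon\rceil}\big).$$
Then $N^{1-\varepsilon}<R/2$. If the machine has an accepting run, the optimum is at most $C-\Gamma+R/2$ by Lemma 4. Otherwise it is at least $C-\Gamma+R$ by Lemma 6. The algorithm would tell these two cases apart. ∎

Exact alignment programs prune their search with the sum of the optimal pairwise costs, following Carrillo and Lipman [9]. One might hope that instances are easy when this lower bound is close to the optimum. It is already hard to decide whether the bound is attained.

**Corollary 3.** *Let $g=0$. Unless XNLP $\subseteq$ FPT, no algorithm decides in time $f(k)N^{O(1)}$ whether $k$ words have an alignment that induces an optimal alignment on every pair.*

*Proof.* Take $R=1$, and compute in polynomial time the largest possible gain of each pair $s_a,s_b$. By Lemma 5, it is at most $\Gamma_{ab}$. If it is smaller for some pair, then the machine has no accepting run, by Lemma 4. Otherwise, an alignment is optimal on every pair exactly when its gain is $\Gamma$. By Lemmas 4 and 6, such an alignment exists exactly when the machine has an accepting run. ∎

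## 5 Discussion

We close with three questions that our reduction does not answer.

First, for metrics with linear gap costs, the ratio $2-2/k$ can be achieved in polynomial time [12], and so can $2-\ell/k$ for each fixed $\ell$ [2]. Corollary 2 does not exclude any constant ratio, since almost all the cost of our instances comes from the differences in length. Is there a ratio $2-\varepsilon$, or even an approximation scheme, in time $f(k)N^{O(1)}$?

Second, Corollary 1 ties the exponent to that of Clique only up to a constant factor. We use two words per register, and the codes and blocks cause a polynomial blow-up. It would be interesting to know whether SP Alignment can be solved in time $f(k)N^{(1-\varepsilon)k+O(1)}$ for some $\varepsilon>0$.

Finally, condition (1) covers the schemes that prefer matches, but it is not a full classification. Suppose that $g=0$. A letter that has no positive gain with any letter can always be given a column of its own. If $w$ is constant on the remaining letters, then writing them flush left is optimal. We ask whether every other scheme leads to an XNLP-complete problem.
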